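\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\ii}{\mathrm i}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Universal models for non-homogeneous varieties in polydomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
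Popescu characterized the elements of a homogeneous noncommutative variety in a regular polydomain by completely positive maps on its universal model. We drop the homogeneity. For an arbitrary ideal, the characterization and the resulting dilation theorem hold at all but countably many scalings of the polydomain. Any countable set can consist of exceptions, and no algorithm decides whether a given scaling is exceptional. For commutative varieties in polyballs with Hardy or Bergman weights, and in particular for Brehmer tuples, we determine exactly the ideals for which the characterization holds: the fibre over each boundary point must survive some blow-up of the variety from inside the domain. In this case only finitely many scalings are exceptional.
\end{abstract}
\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Universal models for arbitrary ideals
\item[2.] Limits of ideals and local division
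\item[3.] Division in Hardy and Bergman spaces on polyballs
\item[4.] Commutative varieties and boundary limits
\end{enumerate}
\quad References
}

\section*{Introduction}

Fix ${\bf m}=(m_1,\dots,m_k)\in\mathbb N^k$ and ${\bf q}=(q_1,\dots,q_k)$, where $q_i=\sum a_{i,\alpha}Z_{i,\alpha}$ is a polynomial in $n_i$ noncommuting indeterminates with nonnegative coefficients, positive linear coefficients and no constant term. A \emph{tuple} is a family $\bT=\{T_{i,j}\}$ of operators on a nonzero Hilbert space in which entries with different first indices commute. Put
\[
\Phi_i(X)=\sum_\alpha a_{i,\alpha}T_{i,\alpha}XT_{i,\alpha}^*,\qquad
{\bf\Delta}^{\bf p}_{{\bf q},\bT}=\prod_{i=1}^k(id-\Phi_i)^{p_i}.
\]
The \emph{regular polydomain} ${\bf D_q^m}$ consists of the tuples with ${\bf\Delta}^{\bf p}_{{\bf q},\bT}(1)\ge0$ for ${\bf 0}\le{\bf p}\le{\bf m}$. A two-sided ideal $\cQ\subset\CC[Z_{i,j}]$ determines the variety $\cV_\cQ$ of those $\bT\in{\bf D_q^m}$ which it annihilates. Its \emph{model} $\bS$ is the compression of the weighted creation operators ${\bf W}$ of \cite{Po} to the space $\cN_\cQ=\bigcap_{g\in\cQ}\ker g({\bf W})^*$. We write $\bT\prec\bS$ if
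\[
\bS_{(\alpha)}\bS_{(\beta)}^*\longmapsto\bT_{(\alpha)}\bT_{(\beta)}^*,
\qquad \bT_{(\alpha)}:=T_{1,\alpha_1}\cdots T_{k,\alpha_k},
\]
defines a unital completely positive map. We call $\bS$ \emph{universal} if
\[
\bT\in\cV_\cQ\quad\Longleftrightarrow\quad\bT\prec\bS .
\]
Popescu \cite[Theorem 1.4]{Po} proved that $\bS$ is universal when $\cQ$ is generated by homogeneous polynomials, and his dilation theorem \cite[Theorem 5.5]{Po} rests on this. Some condition is necessary: for the ideal $(Z^2-Z)$ on the disc, the model is $0$, while $1$ lies in the variety. The purpose of this paper is to find out what happens for general ideals.

In Section 1, we place ${\bf D_q^m}$ in the family ${\bf D}^{\bf m}_{{\bf q}/r}$, $r>0$. We show that, for every ${\bf q}$, ${\bf m}$ and $\cQ$, \emph{the model is universal for all but countably many $r$} (Theorem \ref{generic}). Countability cannot be improved. Moreover, universality at $r=1$ is undecidable for finitely generated ideals, so an effective criterion can exist only for restricted classes of varieties.

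Sections 2 and 3 contain the analytic tools for the commutative case. They lead to two division theorems for Hardy and Bergman spaces on a product of balls.

In Section 4, we prove the main result (Theorem \ref{main}). Let $q_i=Z_{i,1}+\dots+Z_{i,n_i}$ and $m_i\ge n_i$. This includes the polydisc with every ${\bf m}$. Let $I$ be any ideal of commutative polynomials. Choose some of the balls and a point $\zeta$ in the product of their spheres, and let $w$ denote the remaining variables. Rescaling $I$ at interior points $a_\nu\to\zeta$, at the scale of the hyperbolic metric, produces limit ideals $J$. We prove that \emph{$\bS$ is universal if and only if, for every such $\zeta$, there is a limit $J$ for which the ideals $\{p(0,\cdot):p\in J\}$ and $\{p(\zeta,\cdot):p\in I\}$ agree locally on the open polyball of the variables $w$}. No smoothness, transversality or reducedness is assumed. It follows that universality does not depend on ${\bf m}$ in this range, and that only finitely many $r$ are exceptional. We give two smooth surfaces in the tridisc, each the closure of its interior part, of which only one has a universal model. The criterion fails for the Drury--Arveson space in four variables. We do not obtain an exact criterion when some $m_i<n_i$, or for nonlinear ${\bf q}$.

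For commuting row contractions the universal model is due to Arveson \cite{Ar}, and varieties in ball-like domains were treated in \cite{Po1,Po2}. For one ball, Clou\^atre and Davidson \cite{CD} described closed ideals of multipliers through their boundary zeros and weak-$*$ closures. We use Agler's hereditary calculus \cite{Ag} and the weighted integral and division formulas of \cite{BA,Be,An}. Limits of translated or rescaled ideals, and local division which is uniform along such limits, appear in the work of Bruce and Dor-On \cite{BD} and of Ding, Fang and Tang \cite{DFT} on essential normality. Section 2 is a version of that idea with parameters. Part (a) of Theorem \ref{division}, which serves here as a tool, is closely related to the Douglas--Paulsen conjecture, recently settled in \cite{DP}.

\section{Universal models for arbitrary ideals}

In this section ${\bf q}$, ${\bf m}$ and $\cQ$ are arbitrary. Let $\cV_r$ be the variety of $\cQ$ in ${\bf D}^{\bf m}_{{\bf q}/r}$ and $\bS_r$ its model. We call $r$ \emph{exceptional} if $\bS_r$ is not universal. A model acting on the zero space dominates no tuple.

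A \emph{hereditary polynomial} is a finite sum $h(\bT)=\sum A_{\alpha\beta}\otimes\bT_{(\alpha)}\bT_{(\beta)}^*$ with square matrix coefficients. The relation $\bT\prec\bS$ holds if and only if $\|h(\bT)\|\le\|h(\bS)\|$ for all $h$, and also if and only if $h(\bS)\ge0$ always implies $h(\bT)\ge0$. A tuple in the polydomain is \emph{pure} if $\Phi_i^N(1)\to0$ strongly for each $i$. By \cite[Lemma 1.1, Proposition 1.2]{Po}, the model $\bS_r$ is a pure element of $\cV_r$, and $\bT\prec\bS_r$ for every pure $\bT\in\cV_r$. Since $\cV_r$ is defined by hereditary equations and inequalities, $\bT\prec\bS_r$ always implies $\bT\in\cV_r$.

\begin{theorem}\label{generic}
A tuple $\bT$ lies in $\cV_r$ if and only if $\bT\prec\bS_s$ for all $s>r$. For all $r$ outside a countable set, $\bT\in\cV_r$ if and only if $\bT\prec\bS_r$.
\end{theorem}

\begin{proof}
Let $\bT\in\cV_r$ and $\tau=r/s<1$. The maps $\Phi_i$ commute, and
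\[
id-\Phi_i/s=(1-\tau)\,id+\tau(id-\Phi_i/r).
\]
Hence each ${\bf\Delta}^{\bf p}_{{\bf q}/s,\bT}(1)$ is a convex combination of the operators ${\bf\Delta}^{\bf p'}_{{\bf q}/r,\bT}(1)$, ${\bf p'}\le{\bf p}$. Also $\|(\Phi_i/s)^N(1)\|\le\tau^N$. Thus $\bT$ is a pure element of $\cV_s$, and $\bT\prec\bS_s$. The converse holds because $\bigcap_{s>r}\cV_s=\cV_r$.

Put $\mu_h(r)=\sup\{\|h(\bT)\|:\bT\in\cV_r\}$, with $\sup\emptyset=0$. This function is finite and nondecreasing. So, outside one countable set, it is continuous for every $h$ with coefficients over $\mathbb Q(\ii)$. At such a point $r$, the first part gives
\[
\mu_h(r)=\sup_{s<r}\mu_h(s)\le\|h(\bS_r)\|.
\]
By approximation of the coefficients, this inequality holds for all $h$.
\end{proof}

\begin{corollary}\label{dilation}
If $\bS$ is universal, every $\bT\in\cV_\cQ$ is the compression of $(\bS\otimes1)\oplus\pi(\bS)$ to a co-invariant subspace, where $\pi$ is a $*$-representation of $C^*(\bS)$ which annihilates the compact operators.
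\end{corollary}

\begin{proof}
We argue as in \cite[Theorem 5.5]{Po}. Extend the completely positive map to a map $\Psi$ on $C^*(\bS)$ and take a Stinespring representation. The identities $\Psi(\bS_{i,j}\bS_{i,j}^*)=\Psi(\bS_{i,j})\Psi(\bS_{i,j})^*$ make the original space co-invariant. By \cite[Lemma 1.1]{Po}, ${\bf\Delta}^{\bf m}_{{\bf q},\bS}(1)$ has rank one, with range spanned by the cyclic vector $P_{\cN_\cQ}1$. So $C^*(\bS)$ contains the compact operators, and the representation splits as claimed.
\end{proof}

\begin{proposition}
For the row ball ($k=1$, $m_1=1$, $q_1=X+Y$), every countable set $\{r_1,r_2,\dots\}\subset(0,\infty)$ consists of exceptional values for some ideal.
\end{proposition}

\begin{proof}
Put $w_j=XY^j$ and $c_j=r_j^{(j+1)/2}$. Let $\cQ$ be generated by the polynomials $w_j^2X-c_jw_jX$. Fix $j$ and let $r=r_j$. On $\cV_r$ we have $(w_jX)^*=(w_jX)^*(w_j^*/c_j)^N$ for all $N$. On a pure tuple $(w_j^*/c_j)^N\to0$ strongly, so $w_jX$ vanishes at $\bS_r$.

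On $\CC^{j+1}$ let $Ye_l=\sqrt r\,e_{l+1}$ for $0\le l<j$ and $Xe_j=\sqrt r\,e_0$, all other values on the basis being zero. Then $XX^*+YY^*=r$, $w_lX=0$ for $l\ne j$, and $w_jX=c_jX\ne0$. This pair lies in $\cV_r$ and is not dominated by $\bS_r$.
\end{proof}

\begin{proposition}
Let $k=2$, $n_2=1$, ${\bf m}=(1,1)$ and $q_i=\sum_jZ_{i,j}$. No algorithm decides, given $n_1$ and finitely many generators of $\cQ$ with integer coefficients, whether $\bS$ is universal.
\end{proposition}

\begin{proof}
Let $\langle s_1,\dots,s_n\mid u_l=v_l\rangle$ be a finite monoid presentation of a group $\Gamma$. In the indeterminates $X=(X_1,\dots,X_n)$ and $t$, let $\cQ$ be generated by the polynomials
\[
u_l(2nX)-v_l(2nX),\qquad (2nX_j-1)(t-1).
\]
If $\Gamma$ is trivial, the variety consists of the tuples with $X_j=1/2n$ and $\|t\|\le1$. Each is a norm limit of pure elements, so $\bS$ is universal.

For any $\Gamma$, the operator $t-1$ has dense range on a pure tuple, so $2nX_j-1$ vanishes at $\bS$. Let $\lambda$ be the regular representation. The tuple $X_j=\lambda(s_j)/2n$, $t=1$, lies in the variety, and it violates one of these relations if $\Gamma$ is nontrivial. Hence $\bS$ is universal exactly when $\Gamma$ is trivial. This is undecidable by the Adian--Rabin theorem \cite{Ra}.
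\end{proof}

\section{Limits of ideals and local division}

From now on all indeterminates commute. In this section we obtain local division estimates which are uniform over all affine images of an ideal.

Let $R_e$ be the space of polynomials of degree at most $e$ in $u\in\CC^n$, with the monomials as an orthonormal basis. Fix an ideal $I$ and put $I_e=I\cap R_e$. Let $\cF$ be the set of sequences $J=(J_e)$ of subspaces $J_e\subset R_e$ with
\[
\dim J_e=\dim I_e,\qquad R_1J_e\subset J_{e+1}.
\]
It is a compact subset of a product of Grassmannians, and it contains $I\circ A$ for every invertible affine map $A$. We also write $J$ for the ideal $\bigcup J_e$.

For $d\ge n$ put $K_j=J_{d-j}\otimes\Lambda^j$, $0\le j\le n$, where $\Lambda$ is the exterior algebra on $d\zeta_1,\dots,d\zeta_n$. Put $K_{-1}=\CC$. For $\zeta\in\CC^n$ define $\delta:K_j\to K_{j-1}$ as contraction with $\sum(\zeta_l-u_l)\partial/\partial\zeta_l$ if $j\ge1$, and as evaluation at $u=\zeta$ if $j=0$. Let $\cO$ be the sheaf of holomorphic functions of $\zeta$.

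\begin{lemma}\label{resolution}
There is $d$ such that every $J\in\cF$ is generated by $J_d$, and
$0\to\cO\otimes K_n\to\dots\to\cO\otimes K_0\to J\cO\to0$ is exact.
\end{lemma}

\begin{proof}
Homogenizing $J_e$ in degree $e$ gives a homogeneous ideal $J^h\subset\CC[u_0,u]$ with a fixed Hilbert function. Its graded Betti numbers are at most those of the lexicographic ideal with that Hilbert function \cite{Bi,Hu}. So they vanish in degrees above some $d\ge n$ independent of $J$. This gives the first assertion. The $\CC[u]$-module $\bigoplus J_e/J_{e-1}=J^h/u_0J^h$ has the same Betti numbers, so its Koszul complex is exact in degrees $e>d$.

The $\zeta_l-u_l$ form a regular sequence on $J[\zeta]$, so $J[\zeta]\otimes\Lambda$ is a resolution of $J$. It is the increasing union of the subcomplexes with terms $J_{e-j}[\zeta]\otimes\Lambda^j$. The successive quotients are exact for $e>d$, by the preceding paragraph. Hence the subcomplex with $e=d$ is already a resolution. Finally, $\cO$ is flat over $\CC[\zeta]$.
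\end{proof}

We fix this $d$. A finite dimensional space $E$ of scalar or vector polynomials is \emph{$\eta$-flat} in $u_l$ if $\dist(\partial p/\partial u_l,E)\le\eta|p|$ for all $p\in E$. A prime on a set of indices denotes its complement.

\begin{lemma}\label{local}
There is $\eta\in(0,1)$ with the following property. Let $J\in\cF$, and let $J_0,\dots,J_d$ be $\eta$-flat in $u_l$ for all $l$ in a set $C$, possibly empty. Let $\Omega\subset\eta\DD^C$ be open, and let $\varphi:\Omega\times\DD^{C'}\to K_{j-1}$ be holomorphic and locally in $\delta(\cO\otimes K_j)$. Then $\varphi=\delta\psi$ for a holomorphic $\psi:\Omega\times\eta\DD^{C'}\to K_j$ with
\[
|\psi(\zeta)|\le\eta^{-1}\sup_{\xi\in\DD^{C'}}|\varphi(\zeta_C,\xi)|.
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $J^\nu$ for $\eta=1/\nu$. Passing to a subsequence, we may assume that $C$ and $j$ are fixed and $J^\nu\to J$. The spaces $J_e$, $e\le d$, are invariant under translations in $u_C$. Translation by $\zeta_C$ conjugates $\delta(\zeta_C,\xi)$ to $\delta(0,\xi)$. So the complex of $J$ remains exact at $K_0,\dots,K_n$ after restriction to $\zeta_C=0$. Call the restricted differential $\delta^0$.

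For a compact product $\Pi$ of convex plane sets, let $A(\Pi)$ be the algebra of continuous functions on $\Pi$ which are holomorphic inside. Douady's theorem \cite[\S7]{Do} states that a finite free resolution of a coherent sheaf becomes a split complex of Banach spaces over $A(\Pi)$, exact in positive degrees, for arbitrarily small neighbourhoods $\Pi$ of a given point. We obtain a neighbourhood $\Pi\subset\DD^{C'}$ of $0$ and bounded operators $h$ with $\delta^0h+h\delta^0=1$ on $A(\Pi)\otimes K_j$.

Identify the spaces $K_l$ of $J^\nu$ with those of $J$ by isomorphisms tending to the identity. For large $\nu$ and $\zeta_C\in\Omega$, the differential $\delta=\delta(\zeta_C,\cdot)$ of $J^\nu$ is so close to $\delta^0$ that $G=\delta h+h\delta$ satisfies $\|G-1\|<1/2$. Since $G$ preserves $\ker\delta$, so does $G^{-1}$. By Cartan's Theorem B, $\varphi(\zeta_C,\cdot)=\delta\chi$ for some $\chi\in A(\Pi)\otimes K_j$. Then
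\[
\chi=G^{-1}h\varphi(\zeta_C,\cdot)+G^{-1}\delta h\chi ,
\]
and the last term lies in $\ker\delta$. Thus $\psi=G^{-1}h\varphi(\zeta_C,\cdot)$ is a solution. It is holomorphic in $\zeta_C$ and its bound does not depend on $\nu$. This is a contradiction.
\end{proof}

\section{Division in Hardy and Bergman spaces on polyballs}

Let $\BB=\BB_{n_1}\times\dots\times\BB_{n_k}\subset\CC^n$, and let $H$ be the space on $\BB$ with reproducing kernel $\prod(1-\langle z_i,w_i\rangle)^{-m_i}$. For a set $E$ of $\CC^s$-valued polynomials, $[E]$ is the closure of $\CC[z]E$ in $H\otimes\CC^s$. We write $L$ for the first coordinate on $\CC^s$, and $\beta(a)$ for the Kobayashi ball of radius $1$ about $a$. This section is devoted to the following result.

\begin{theorem}\label{division}
Assume $m_i\ge n_i$ for all $i$.
\begin{enumerate}
\item[(a)] If $I$ is an ideal and $f\in H$ lies locally in $I\cO$ on $\BB$, then $f\in[I]$.
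\item[(b)] Let $E$ be a finite dimensional space of $\CC^s$-valued polynomials. Suppose there is $C$ such that, for each $a\in\BB$, some $p\in E$ has $Lp(a)=1$ and $\sup_{\beta(a)}|p|\le C$. Then $L[E]=H$.
\end{enumerate}
\end{theorem}

We begin with two reductions. The space $H$ consists of the functions in the Hardy space of $\prod\BB_{m_i}$ which depend only on the variables of $\BB$, and restriction to $\BB$ is a contraction onto $H$. Both hypotheses pass to the larger polyball, since the projection onto $\BB$ decreases the Kobayashi distance. So we may assume that $H=H^2(\BB)$.

Next we pass to a product $\cU=\prod\cU_i$ of Siegel domains. In one factor write $z=(z',z'')$, where $z''$ is the last coordinate. That factor is $\{y>0\}$, where $y(z)=\operatorname{Im}z''-|z'|^2$, and the Cayley map is $c(z)=(2z',z''-\ii)/(z''+\ii)$. The map $f\mapsto(f\circ c)\prod(z_i''+\ii)^{-n_i}$ identifies $H^2(\BB)$ with $H^2(\cU)$. Put
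\[
\omega=\prod(z_i''+\ii),\qquad e_R=\prod\frac{\ii R}{z_i''+\ii R}.
\]
For a finite dimensional space $E$ of vector polynomials on $\cU$, let $[E]$ be the closed span of $\omega^{-M}H^2(\cU)E$, where $M$ is such that $\omega^{-M}E$ consists of bounded functions. Since $e_R\omega$ is bounded and $e_R\to1$ boundedly, $[E]$ does not depend on $M$. It therefore depends only on the module generated by $E$. A space $E$ of degree at most $e$ on $\BB$ corresponds to the space of polynomials $\omega^e(E\circ c)$, and the two meanings of $[E]$ agree. As $|\omega|$ varies by a bounded factor on each $\beta(a)$, it suffices to prove (a) and (b) on $\cU$.

In each factor $\CC^{n_i}$ we use the group law and dilations
\[
a\cdot u=(a'+u',\,a''+u''+2\ii\langle u',a'\rangle),\qquad t\circ u=(\sqrt t\,u',\,tu'').
\]
Note that $y(a\cdot u)=y(a)+y(u)$. We write $y(a)=(y_1,\dots,y_k)$ for $a\in\cU$. For $t\in[0,\infty)^k$, let $A_{a,t}$ be the complex affine map $u\mapsto a\cdot(t\circ u)$, and let $B(a,t)=A_{a,t}(\DD^n)$. Let $z+\ii t$ denote the translate of $z$ by $\ii t_i$ in each $z_i''$. For a differential form in $\zeta$ whose coefficients are polynomials in $u$, $|\cdot|_{a,t}$ is the norm obtained after pulling back both $u$ and the differentials by $A_{a,t}$. Constants in $\lesssim$ and $\approx$ may depend on $I$ or $E$.

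\begin{lemma}\label{radii}
Given finitely many finite dimensional spaces $E$ of vector polynomials, there are $Y:\cU\to(0,\infty)^k$ and $c>0$ with the following properties, where $U_a(\varrho):=B(a,\varrho Y(a))\cap\cU$.
\begin{enumerate}
\item[(i)] $y\lesssim Y$, and $Y(b)\approx Y(a)$ for $b\in U_a(c)$.
\item[(ii)] If $t\ge\sigma y(a)$ and $t_i\le Y_i(a)$, then each $E\circ A_{a,t}$ is $C_\sigma(t_i/Y_i(a))^{1/2}$-flat in the variables of the $i$th factor.
\item[(iii)] For $\Sigma\subset\{1,\dots,k\}$, the set $Q(a)=\prod_{i\in\Sigma}(B(a_i,2y_i)\cap\partial\cU_i)$ has a subset $G(a)$ of at least half its measure such that, for $x\in G(a)$, $Y(a)$ is comparable to a vector depending only on $x$ and $a_{\Sigma'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider polynomials $P$ in the variables $a_i',\overline{a_i'},a_i''$. Differentiating $P(a\cdot b)$ at $b=0$ with respect to a coordinate of $b_i'$, a coordinate of $\overline{b_i'}$, or $b_i''$ gives left invariant operators $X$, to which we assign weights $|X|=\frac12,\frac12,1$. They preserve this class of polynomials and lower the weighted degree.

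For a basis $p_1,\dots,p_r$ of each $E$, take the coordinates of
$v(a)=p_1(a\cdot u)\wedge\dots\wedge p_r(a\cdot u)$ in the monomial basis. Add the functions $a_i''$, close under all the operators $X$, and discard $0$. The result is a finite set $\cP$. Put $\|P\|_a=\sup_{B(a,y(a))}|P|$, and let $Y_i(a)$ be the largest $t$ such that
\[
t^{|X|}\|XP\|_a\le\|P\|_a\qquad\text{for all $P\in\cP$ and all $X$ of the $i$th factor.}
\]
It is finite because $a_i''\in\cP$.

(i) Equivalence of norms on polynomials of bounded degree gives $y\lesssim Y$. Iterating the defining inequality shows that the coefficients of $P\circ A_{a,Y(a)}$ are $O(\|P\|_a)$. If $b\in U_a(c)$, the preimages of $B(a,y(a))$ and $B(b,y(b))$ under $A_{a,Y(a)}$ are bounded sets at Hausdorff distance $O(\sqrt c)$. For small $c$, this gives $\frac12\le\|P\|_b/\|P\|_a\le2$ for all $P\in\cP$. Hence $Y(b)\approx Y(a)$.

(ii) The Pl\"ucker vector $v(a,t)$ of $E\circ A_{a,t}$ has coordinates $t^{\gamma}P(a)$, where $P$ is a coordinate of $v$ and $t^\gamma$ is its dilation factor. Let $\partial$ be a partial derivative in the $i$th factor of $u$, acting as a derivation. Then $\partial v(a,t)$ has coordinates $t_i^{|X|}t^\gamma XP(a)$ for the corresponding $X$. So
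\[
|\partial v(a,t)|\lesssim(t_i/Y_i)^{1/2}\sup_{b\in B(a,y(a))}|v(b,t)|
\le C_\sigma(t_i/Y_i)^{1/2}|v(a,t)|,
\]
because the maps $A_{a,t}^{-1}A_{b,t}$ are bounded in terms of $\sigma$. If $\pi$ is the projection onto $E\circ A_{a,t}$, the part of $\partial v(a,t)$ orthogonal to $v(a,t)$ has norm $\|(1-\pi)\partial\pi\|_{HS}|v(a,t)|$. This proves (ii).

(iii) Put $\tilde x=(x,a_{\Sigma'})$ for $x\in Q(a)$. Then $\|P\|_{\tilde x}\lesssim\|P\|_a$. In the coordinates $A_{a,y(a)}$, the set $Q(a)$ becomes a fixed open piece of $\prod_{i\in\Sigma}\{y(u_i)=-1\}$, and $P/\|P\|_a$ ranges in a compact set of nonzero polynomials. These are holomorphic in the $u_i''$, so none vanishes identically when $u_\Sigma$ is restricted to that piece. For each of them, therefore, $\|P\|_{\tilde x}>0$ for almost every $x$. By compactness there is $c_1>0$ such that
\[
G(a)=\{x\in Q(a):\|P\|_{\tilde x}\ge c_1\|P\|_a\text{ for all }P\in\cP\}
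\]
has at least half the measure of $Q(a)$. On this set the formula defining $Y$ makes sense at $\tilde x$, and $Y(\tilde x)\approx Y(a)$.
\end{proof}

By (i) and the usual Whitney construction, for each small $\epsilon>0$ there is a cover of $\cU$ by sets $U_l=U_{a_l}(\epsilon)$ with bounded overlap. It has a smooth partition of unity $\chi_l$ whose derivatives of each order are uniformly bounded in the coordinates $A_{a_l,Y(a_l)}$.

For fixed $u$, let $\nabla_u$ be contraction with $\sum(\zeta_l-u_l)\partial/\partial\zeta_l$ minus $\db$. Let $\db_i$ be $\db$ in the $i$th factor, and $\db_B=\prod_{i\in B}\db_i$.

\begin{lemma}\label{estimate}
Let $Y$ be as in Lemma \ref{radii}, let $f\in H^2(\cU)$, and let $E$ be any finite dimensional space of vector polynomials in $u$. Let $\Theta(u,\zeta)=\sum_j\Theta_j$ be a smooth $E$-valued form on $\cU$, with $\Theta_j$ of bidegree $(j,j)$. Assume that $\nabla_uL\Theta(u,\cdot)=0$ for all $u$, that $L\Theta_0(\zeta,\zeta)=f(\zeta)$, and that
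\begin{equation}\label{size}
|\db_B\Theta(\cdot,\zeta)|_{\zeta,Y(\zeta)}\lesssim\sup_{\beta(\zeta)}|f|,
\qquad B\subset\{1,\dots,k\}.
\end{equation}
Then $f\in L[E]$.
\end{lemma}

\begin{proof}
We recall the formulas of \cite{An}. On $\CC^r$, the form $b=\sum_{l=1}^r s\wedge(\db s)^{l-1}$, where $s=\partial|\zeta-z|^2/|\zeta-z|^2$, satisfies $\nabla_zb=1-(2\pi\ii)^r[z]$ as a current. By Stokes' theorem, if $g=\sum g_{j,j}$ is smooth with $\nabla_zg=0$ and $\varphi$ is a smooth function, then
\begin{equation}\label{koppelman}
\int g\varphi=(2\pi\ii)^rg_{0,0}(z)\varphi(z)-\int b\wedge g\wedge\db\varphi,
\end{equation}
provided the forms decay sufficiently at the boundary and at infinity. Any Hermitian norm may be used in $s$.

In the $i$th factor put
\[
\rho(z,\zeta)=\frac{z''-\overline{\zeta''}}{2\ii}-\langle z',\zeta'\rangle,\qquad
\kappa_i=\frac{y(\zeta)}{\rho(z,\zeta)},\qquad
g_i=\Big(\kappa_i-\db\frac{\partial y}{\rho}\Big)^N=\Big(1+\nabla_z\frac{\partial y}{\rho}\Big)^N.
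\]
The form $g_i$ is $\nabla_z$-closed and holomorphic in $z$, and its scalar part is $1$ at $\zeta=z$. We have $2\operatorname{Re}\rho=y(z)+y(\zeta)+|z'-\zeta'|^2$. In the norm $|\cdot|_{\zeta,y(\zeta)}$, the forms $\partial y$ and $\db\partial y$ are $O(y)$, and $\db\rho$ is $O(\sqrt{y|\rho|})$. Let $b_i$ be the form $b$ taken in the coordinate $v=A_{z,y(z)}^{-1}\zeta$ of this factor. Each $dv_l$ is $O(1+|v|)$ in the same norm. Hence
\begin{equation}\label{kernels}
|g_i|_{\zeta,y(\zeta)}\lesssim|\kappa_i|^N,\qquad
|b_i|_{\zeta,y(\zeta)}\lesssim1+|v|^{1-2n_i}.
\end{equation}

By \eqref{size}, the coefficients of $\db_B\Theta$ grow at most polynomially in $|\zeta|$ and the $1/y_i$. Take $M$ and $N$ large. Then $e_R^M$ and the $g_i$ provide the decay needed in \eqref{koppelman}, and
\[
\Psi(u,z)=(2\pi\ii)^{-n}\int_{\cU}e_R(\zeta)^M\,\Theta(u,\zeta)\wedge g_1\wedge\dots\wedge g_k
\]
is an $E$-valued holomorphic function of $z$. It is bounded on $\cU+\ii\varepsilon$ for each $\varepsilon>0$. By \eqref{koppelman} with $\varphi=1$, we have $L\Psi(z,z)=e_R(z)^Mf(z)$. The function $e_R(z)^M\Psi(z,z+\ii\varepsilon)$ belongs to $[E]$. We claim that
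\begin{equation}\label{claim}
\|\Psi(x,x+\ii\varepsilon)\|_{L^2(\prod\partial\cU_i)}\lesssim\|f\|
\end{equation}
uniformly in $\varepsilon$ and $R$. The lemma follows by taking weak limits as $\varepsilon\to0$ and then $R\to\infty$.

Let $z=x+\ii\varepsilon$. If a component of $\Theta$ contains no differential of the $i$th factor, apply \eqref{koppelman} in that factor, with $g=g_i$. This writes $\Psi(x,z)$ as a finite sum of terms of the following kind. There is a set $\Sigma$ such that $\zeta_i=z_i$ for $i\notin\Sigma$, while for $i\in\Sigma$ we integrate over $\zeta_i$ against $g_i$ or $b_i\wedge g_i$. The integrand is a component of some $e_R^M\db_B\Theta(x,\zeta)$, and it contains a differential of every factor in $\Sigma$.

Passing from $|\cdot|_{\zeta,Y}$ to $|\cdot|_{\zeta,y}$ therefore gains the factor $\prod_{i\in\Sigma}(y_i/Y_i)^{1/2}$. Evaluation at $u=x$ costs a fixed power of each $|\rho(x_i,\zeta_i)|/y_i$. This ratio equals $1/2$ for $i\notin\Sigma$, and for $i\in\Sigma$ we have $|\kappa_i|\le y_i/|\rho(x_i,\zeta_i)|\le2$. The singularity in \eqref{kernels} is integrable. So, by Lemma \ref{radii}(i), the part of an integral where $|v|$ is small obeys the same bound as evaluation at $\zeta_i=z_i$, once $\beta$ is enlarged. Let $\tilde f(\zeta)$ be the supremum of $|f|$ on the Kobayashi ball of radius $2$ about $\zeta$. We obtain
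\[
|\Psi(x,z)|\lesssim\sum_\Sigma\int\tilde f(\zeta)\prod_{i\in\Sigma}
\Big(\frac{y_i}{Y_i(\zeta)}\Big)^{1/2}\Big(\frac{y_i}{|\rho(x_i,\zeta_i)|}\Big)^{2n_i}d\lambda_i(\zeta_i),
\]
where $d\lambda_i=y_i^{-n_i-1}dV$ and $\zeta_{\Sigma'}=z_{\Sigma'}$.

Multiply one term by a function $h\ge0$ in $L^2$, and integrate in $x_\Sigma$ with $x_{\Sigma'}$ fixed. The last factors produce a constant times $|Q(\zeta)|\,Ph(\zeta_\Sigma)$, where $Ph$ is the Poisson--Szeg\H o integral in the variables $x_\Sigma$ and $|Q(\zeta)|\approx\prod_{\Sigma}y_i^{n_i}$. Let $f^*$ and $h^*$ be the iterated Hardy--Littlewood maximal functions on the Heisenberg groups $\partial\cU_i$. By \cite{Ko}, applied in each factor, $\|f^*\|_2\lesssim\|f\|$, $\|h^*\|_2\lesssim\|h\|_2$, and
\[
\tilde f(\zeta)\,Ph(\zeta_\Sigma)\lesssim f^*(x)h^*(x),\qquad x_\Sigma\in Q(\zeta).
\]
Average this inequality over $G(\zeta)$ and use Fubini's theorem. The integral is then at most a constant times
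\[
\int f^*(x)h^*(x)\int_{\{\zeta_\Sigma:\,x_\Sigma\in G(\zeta)\}}
\prod_{i\in\Sigma}\Big(\frac{y_i}{Y_i(\zeta)}\Big)^{1/2}d\lambda_i\;dx_\Sigma .
\]
In the inner integral, $y\lesssim Y(\zeta)\approx Y^0$ for a vector $Y^0$ independent of $\zeta_\Sigma$, by Lemma \ref{radii}(iii). At each height $y_i$ the admissible points $\zeta_i$ have measure $O(y_i^{n_i})$. So the inner integral is
\[
\lesssim\prod_{i\in\Sigma}\int_0^{CY_i^0}(y/Y_i^0)^{1/2}\,\frac{dy}{y}\lesssim1 .
\]
Integration in $x_{\Sigma'}$ and duality give \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{division}]
(a) Take $Y$ for the spaces $I_0,\dots,I_d$, and let $K_j$ be the complex of $I$. We first show that for each $\varrho\in(0,\min(c,1)]$ there is $\varrho'>0$ with the following property. If $\varphi:U_a(\varrho)\to K_{j-1}$ is holomorphic and locally in the range of $\delta$, then $\varphi=\delta\psi$ on $U_a(\varrho')$, with $\psi$ holomorphic and
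\[
|\psi(\zeta)|_{a,Y(a)}\le C_\varrho\sup|\varphi(\xi)|_{a,Y(a)} .
\]
Here $\xi\in U_a(\varrho)$ ranges over the points within Kobayashi distance $1/(n+1)$ of $\zeta$.

Choose $\sigma\le1$ so that $\sigma y\le\varrho Y$ and $B(a,\sigma y(a))$ is a subset of $\cU$ of diameter less than $1/(n+1)$. Then choose $\theta\le\varrho$ with $C_\sigma\sqrt\theta\le\eta$. Put $t_i=\theta Y_i(a)$ if $y_i\le\theta Y_i(a)$, and $t_i=\sigma y_i$ otherwise. Then $t\ge\sigma y(a)$ and $\sigma\theta Y(a)\le t\le\varrho Y(a)$. By Lemma \ref{radii}(ii), Lemma \ref{local} applies to $I\circ A_{a,t}$, where $C$ consists of the variables of the factors of the first kind and $\Omega$ is the part of $\eta\DD^C$ corresponding to $\cU$. This gives the property with $\varrho'=\eta^2\sigma\theta$.

Now take the cover $U_l$. Whenever $U_{l_0},\dots,U_{l_j}$ have a common point, solve successively
\[
\delta\psi_{l_0}=f,\qquad
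\delta\psi_{l_0\dots l_j}=\sum_{r=0}^j(-1)^r\psi_{l_0\dots\widehat{l_r}\dots l_j}\quad(1\le j\le n)
\]
on $U_{a_{l_0}}(\varrho_j)$. The right sides are locally in the range of $\delta$, by hypothesis and by Lemma \ref{resolution}. The radii $\varrho_0>\dots>\varrho_n$ can be fixed before $\epsilon$. Indeed, by Lemma \ref{radii}(i) there is $C_0$ such that $U_a(\varrho/C_0)\subset U_b(\varrho)$ whenever $U_a(\epsilon)$ meets $U_b(\epsilon)$ and $C_0\epsilon\le\varrho\le c$. Put
\[
\Theta_j=\pm\sum\chi_{l_0}\,\db\chi_{l_1}\wedge\dots\wedge\db\chi_{l_j}\wedge\psi_{l_0\dots l_j},
\]
with the plus sign for $j=0$. Since $\sum\chi_l=1$, the other signs can be chosen so that $\delta\Theta_{j+1}=\db\Theta_j$. Also $\Theta_0(\zeta,\zeta)=f(\zeta)$. The bound \eqref{size} holds because $\db_B$ falls only on the $\chi_l$. Lemma \ref{estimate} gives $f\in[I_d]$.

(b) Take $Y$ for $E$. We first find, for each $a$, an element $p\in E$ with $Lp(a)=1$ and $|p|_{a,Y(a)}\lesssim1$. Let $t=\max(y(a),\theta Y(a))$ and $b=a+\ii(t-y(a))$, so that $y(b)=t$. By hypothesis, $E\circ A_{b,t}$ contains a polynomial of bounded norm whose first coordinate is $1$ at the origin. This space is a bounded translate of $E\circ A_{a,t}$ in variables in which the latter is $O(\sqrt\theta)$-flat. So the two spaces are at distance $O(\sqrt\theta)$, and a small fixed $\theta$ gives the required $p$.

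Let $p_l$ be chosen in this way at $a_l$, and take $\epsilon$ so small that $|Lp_l|\ge1/2$ on $U_l$. Put
\[
\tau(u,\zeta)=\sum_l\frac{\chi_l(\zeta)p_l(u)}{Lp_l(\zeta)},\qquad \phi=L\tau,\qquad
\gamma=\sum_{r=1}^n\Big(\int_0^1\frac{\partial\phi}{\partial u_r}(\zeta+t(u-\zeta),\zeta)\,dt\Big)d\zeta_r .
\]
Then $\phi(\zeta,\zeta)=1$, and $\phi+\db\gamma=1-\nabla_u\gamma$ is $\nabla_u$-closed. For $f\in H^2(\cU)$ let
\[
\Theta=f(\zeta)\,\tau\sum_{j=0}^n\binom{n+1}{j}\phi^{\,n-j}(\db\gamma)^j,
\qquad\text{so that}\quad L\Theta=f(\zeta)(\phi+\db\gamma)^{n+1}.
\]
This form takes values in $R_eE$ for a fixed $e$. It satisfies \eqref{size}, since $\tau$ and $\gamma$ have bounded derivatives on $U_l$ in the coordinates $A_{a_l,Y(a_l)}$. Lemma \ref{estimate} gives $f\in L[R_eE]=L[E]$.
\end{proof}

\section{Commutative varieties and boundary limits}

In this section we characterize the commutative ideals whose model is universal. Let $q_i=\sum_jZ_{i,j}$, let $I\subset\CC[z]$ be an ideal, and let $\cV_I$ consist of the commuting tuples in ${\bf D_q^m}$ annihilated by $I$. By \cite[Theorems 3.5 and 3.6]{Po}, its model $\bS$ is the compression of the coordinate multipliers $M_z$ to $\cN_I=H\ominus[I]$.

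For $F\subset\{1,\dots,k\}$ write $z=(z_F,w)$, $\BB=\BB_F\times\BB_{F'}$ and $H=H_F\otimes H_{F'}$. An empty product of balls is a point, with function space $\CC$. Put $\partial_F=\prod_{i\in F}\partial\BB_{n_i}$. For $\zeta\in\partial_F$, the \emph{fibre} of $I$ is the ideal $I(\zeta)=\{p(\zeta,\cdot):p\in I\}$. Let $\bT^\zeta\in\cV_I$ be the compression of $(\zeta,M_w)$ to $\cN_{I(\zeta)}\subset H_{F'}$. If this space is zero, we regard $\bT^\zeta\prec\bS$ as true.

\begin{lemma}\label{faces}
For any ${\bf m}$, the model $\bS$ is universal if and only if $\bT^\zeta\prec\bS$ for all $F\ne\emptyset$ and $\zeta\in\partial_F$.
\end{lemma}

\begin{proof}
Necessity is clear. The algebra $C^*(M_z)$ is a tensor product of $k$ Toeplitz algebras, each an extension of $C(\partial\BB_{n_i})$ by the compact operators. So its irreducible representations are given by $M_z\mapsto(\zeta,M_w)$, where $\zeta\in\partial_F$ and $F$ may be empty.

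Let $h$ be an $s\times s$ hereditary polynomial with $h(\bS)\ge0$. The states of $M_s(C^*(M_z))$ which vanish on $1\otimes M_pM_p^*$ for all $p\in I$ form a compact face. Its extreme points are pure states. They are therefore given by vectors $x\in\cN_{I(\zeta)}^s$, and take the value $\langle h(\bT^\zeta)x,x\rangle\ge0$ at $h(M_z)$. By the Krein--Milman theorem, the whole face is nonnegative at $h(M_z)$.

If $\bT\in\cV_I$, then $\bT\prec M_z$, by \cite[Theorem 1.4]{Po} for the commutator ideal. Composing this map with a vector state and extending to $M_s(C^*(M_z))$ gives a state in the face. Hence $h(\bT)\ge0$.
\end{proof}

For $a\in\BB_F$ define the affine map $\ell_a$, factor by factor, by
\[
\ell_a(u)=a+(1-|a|^2)P_au+(1-|a|^2)^{1/2}(u-P_au),
\]
where $P_a$ is the projection onto $\CC a$. In a disc factor it is $a+(1-|a|^2)u$. The set $\ell_a^{-1}\beta(a)$ lies between two fixed polydiscs centred at $0$. A \emph{boundary limit} of $I$ at $\zeta\in\partial_F$ is an element $J\in\cF$ such that, for some sequence $a_\nu\to\zeta$ in $\BB_F$,
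\[
J_e=\lim_{\nu\to\infty}\{p(\ell_{a_\nu}(u),w):p\in I_e\}\qquad\text{for all }e.
\]
Every such sequence has a subsequence along which these limits exist. The ideal $J(0)=\{p(0,\cdot):p\in J\}$ always contains $I(\zeta)$.

\begin{theorem}\label{main}
Let $m_i\ge n_i$ for all $i$, and let $I\subset\CC[z]$ be any ideal. For $F\ne\emptyset$ and $\zeta\in\partial_F$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some boundary limit $J$ of $I$ at $\zeta$ satisfies $J(0)\cO=I(\zeta)\cO$ on $\BB_{F'}$.
\item[(ii)] There is a sequence $a_\nu\to\zeta$ in $\BB_F$ such that $\dist(k_{a_\nu}\otimes x,\cN_I)\to0$ for all $x\in\cN_{I(\zeta)}$, where $k_a$ is the normalized reproducing kernel of $H_F$.
\item[(iii)] $\bT^\zeta\prec\bS$.
\end{enumerate}
Consequently, $\bS$ is universal if and only if {\rm(i)} holds for all $F\neq\emptyset$ and all $\zeta\in\partial_F$.
\end{theorem}

\begin{proof}
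(i)$\Rightarrow$(ii). Take the sequence defining $J$. Consider the vectors $x\in\cN_{I(\zeta)}$ which represent a finite linear combination of derivatives at a point $w_0\in\BB_{F'}$. A function orthogonal to all of them lies locally in $I(\zeta)\cO$, by Krull's intersection theorem. It then lies in $[I(\zeta)]$, by Theorem \ref{division}(a). So these vectors span $\cN_{I(\zeta)}$, and it suffices to treat one of them.

Let $f_\nu\in I$ with $\|f_\nu\|\le1$, and put
\[
\tilde f_\nu(u,w)=f_\nu(\ell_{a_\nu}(u),w)\prod_{i\in F}(1-|a_{\nu,i}|^2)^{m_i/2}.
\]
These functions are uniformly bounded on a fixed polydisc about $(0,w_0)$. Apply Lemma \ref{local} on that polydisc, with $C=\emptyset$ and $j=0$. On a smaller fixed polydisc we get $\tilde f_\nu=\delta\psi_\nu$, where the $\psi_\nu$ are uniformly bounded and take values in the rescaled spaces $I_d$. By Montel's theorem, every subsequence of $\tilde f_\nu$ has a further subsequence which converges near $(0,w_0)$ to a section of $J\cO$. By (i), the restriction of this limit to $u=0$ lies in $I(\zeta)\cO$, so it is annihilated by $x$. Hence
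$\langle f_\nu,k_{a_\nu}\otimes x\rangle=\langle\tilde f_\nu(0,\cdot),x\rangle\to0$.
As the $f_\nu$ were arbitrary, (ii) follows.

(ii)$\Rightarrow$(iii). The compression of $h(M_z)$ to $\cN_I^s$ is $h(\bS)$. So, if $h(\bS)\ge0$ and $x\in\cN_{I(\zeta)}^s$, then
\[
\langle h(\bT^\zeta)x,x\rangle=\lim_\nu\langle h(M_z)(k_{a_\nu}\otimes x),k_{a_\nu}\otimes x\rangle\ge0 .
\]

(iii)$\Rightarrow$(i). Suppose that (i) fails. Choose $x_1,\dots,x_s\in\cN_{I(\zeta)}$ such that every polynomial in $w$ of degree at most $d$ which is orthogonal to them lies in $[I(\zeta)]$. Such a polynomial lies locally in $I(\zeta)\cO$, since ideal sheaves are closed under locally uniform limits. There are $c>0$ and a neighbourhood $U$ of $\zeta$ such that, for each $a\in U\cap\BB_F$, some $p\in I_d$ satisfies
\begin{equation}\label{lower}
|p(\ell_a(\cdot),\cdot)|\le1,\qquad\max_l|\langle p(a,\cdot),x_l\rangle|\ge c .
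\end{equation}
Otherwise there would be a boundary limit $J$ with $p(0,\cdot)\perp x_1,\dots,x_s$ for all $p\in J_d$. Since $J_d$ generates $J$, this would give (i).

Let $r$ run over the coordinates of $z_F$. Let $E$ be the space of vector polynomials
\[
z_F\longmapsto\Big(\sum_l\langle p_l(z_F,\cdot),x_l\rangle+\sum_rc_r(z_r-\zeta_r),\ \ (p_l(z_F,\cdot))_l,\ \ (c_r)_r\Big),
\]
where $p_l\in I_d$ and $c_r\in\CC$. It satisfies the hypothesis of Theorem \ref{division}(b): use \eqref{lower} for $a\in U$, and one of the $c_r$ for $a\notin U$. Hence the map
\[
(f_l,h_r)\longmapsto\sum_l\langle f_l(z_F,\cdot),x_l\rangle+\sum_r(z_r-\zeta_r)h_r,
\qquad f_l\in[I],\quad h_r\in H_F,
\]
is onto $H_F$. Its adjoint is bounded below, that is,
\begin{equation}\label{coercive}
\|g\|^2\lesssim\sum_l\|P_{[I]}(g\otimes x_l)\|^2+\sum_r\|(M_{z_r}-\zeta_r)^*g\|^2,\qquad g\in H_F .
\end{equation}
The same inequality holds for $g\in H_F\otimes\ell^2$.

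Now assume (iii). Every positive functional on an operator system is a pointwise limit of finite sums of vector functionals. Apply this to $h(\bS)\mapsto\langle h(\bT^\zeta)x,x\rangle$, where $x=(x_1,\dots,x_s)$. We obtain $\xi_l^\nu\in\cN_I\otimes\ell^2$ such that
\[
\langle h(M_z)\xi^\nu_l,\xi^\nu_{l'}\rangle\longrightarrow\langle h(\zeta,M_w)x_l,x_{l'}\rangle
\]
for all scalar hereditary $h$. In particular, $\|\xi_l^\nu\|\to\|x_l\|$ and $(M_{z_r}-\zeta_r)^*\xi_l^\nu\to0$.

Expand $x_l=\sum x_{l,\alpha}e_\alpha$ and $\xi^\nu_l=\sum\xi^\nu_{l,\alpha}\otimes e_\alpha$ in the normalized monomials of $H_{F'}$. The defect operator of $M_w$ is the projection onto the constants, so the matrix units for this basis are hereditary polynomials in $M_w$. Therefore
\[
\langle\xi^\nu_{l,\alpha},\xi^\nu_{l',\alpha'}\rangle\to x_{l,\alpha}\overline{x_{l',\alpha'}}.
\]
By \eqref{lower}, some $x_{l',\alpha'}$ is nonzero. Put $g_\nu=\xi^\nu_{l',\alpha'}/x_{l',\alpha'}$. Then $\|g_\nu\|\to1$ and $\langle\xi_l^\nu,g_\nu\otimes x_l\rangle\to\|x_l\|^2$, whence $\xi_l^\nu-g_\nu\otimes x_l\to0$. So the right side of \eqref{coercive} tends to zero at $g_\nu$, which is a contradiction.

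The last assertion of the theorem follows from Lemma \ref{faces}.
\end{proof}

\begin{corollary}
In the range $m_i\ge n_i$, the set of exceptional values $r$ of an ideal $I\subset\CC[z]$ is finite and does not depend on ${\bf m}$.
\end{corollary}

\begin{proof}
The value $r$ corresponds to the polyball $\sqrt r\,\BB$, to which Theorem \ref{main} applies after a dilation. Condition (i) does not involve ${\bf m}$.

For each $F\neq\emptyset$, partition the space of the variables $z_F$ into finitely many semialgebraic sets according to the rank of the map $p\mapsto p(a,\cdot)$ on $I_d$. On each piece, the range of this map depends continuously on $a$. Let $\mu(a)=\max_{i\in F}|a_i|^2$ and $\zeta\in\sqrt r\,\partial_F$. If $\zeta$ is not a local minimum point of $\mu$ on its piece, it is a limit of points $a_\nu\in\sqrt r\,\BB_F$ of that piece. A boundary limit along these points has $p(0,\cdot)\in I(\zeta)$ for all $p\in J_d$, so (i) holds.

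Thus each exceptional $r$ is a local minimum value of $\mu$ on one of the pieces. The set of these values is countable, because each is the minimum over a member of a countable base. It is also semialgebraic, hence finite.
\end{proof}

\begin{corollary}\label{hyper}
Let $m_i\ge n_i$ and $I=(p)$, $p\ne0$. Then $\bS$ is universal if and only if
\[
\liminf_{\BB_F\ni a\to\zeta}\frac{|p(a,\cdot)|}{|p(\ell_a(\cdot),\cdot)|}=0
\]
whenever $F\ne\emptyset$, $\zeta\in\partial_F$ and $p(\zeta,\cdot)=0$. Here $|\cdot|$ is the norm of the coefficient vector.
\end{corollary}

\begin{proof}
The boundary limits are the principal ideals generated by the limits of the normalized polynomials $p(\ell_a(\cdot),\cdot)$. If $p(\zeta,\cdot)\ne0$, such a limit is a multiple of $p(\zeta,w)$, and (i) holds. If $p(\zeta,\cdot)=0$, condition (i) says that some limit vanishes at $u=0$.
\end{proof}

\begin{example}
On the tridisc, with any ${\bf m}$, consider
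\[
p_1=(1-z_1)(2+z_3)-(1-z_2),\qquad p_2=z_1-z_2-z_3(1-z_1)^2 .
\]
Both define smooth irreducible surfaces containing the disc $\{(1,1)\}\times\DD$.

Every zero of $p_1$ in $\overline\DD^3$ is a limit of zeros in $\DD^3$. If $z_1\neq1$, move $(z_1,z_2)$ along the segment towards $(1,1)$; if $z_1=1$, decrease $z_1$ along the surface with $z_3$ fixed. In both cases, then perturb $z_3$. Nevertheless the model of $(p_1)$ is not universal. At $\zeta=(1,1)$, the numerator and denominator in Corollary \ref{hyper} are both comparable to $|1-a_1|+|1-a_2|$.

The model of $(p_2)$ is universal. The only points to check are $\zeta=(1,1)$ for $F=\{1,2\}$, and the zeros on the torus. At $a=(t,t)$ the ratio is $O(1-t)$. For a zero on the torus, it suffices to approximate it by zeros in $\DD^3$. If $z_1=1$, use $(t,\,t-tz_3(1-t)^2,\,tz_3)$. If $z_1\ne1$, keep $z_1$ fixed. Then $d\log z_2/d\log z_3=1-z_1/z_2$ has positive real part, so $z_2$ and $z_3$ can be moved into $\DD$ together. Afterwards perturb $z_1$.
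\end{example}

\begin{example}
The restriction on ${\bf m}$ in Theorem \ref{main} cannot simply be removed. Let $H$ be the Drury--Arveson space on $\BB_4$ and $p=1-z_1^2-\dots-z_4^2$. The zeros of $p$ in the closed ball form the real sphere $S^3$. By Hurwitz's theorem, (i) fails at each of them.

On the other hand, $p$ is not cyclic \cite{APRSS}, so $\cN_{(p)}\ne0$ and $\bS^*$ has a joint approximate eigenvalue. It must lie in $S^3$. By orthogonal symmetry, every $\zeta\in S^3$ is such an eigenvalue, and hence $\bT^\zeta\prec\bS$. By Lemma \ref{faces}, $\bS$ is universal.
\end{example}

\end{document}
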